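\documentclass[3p,lefttitle]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand*{\UU}{\mathcal U}
\newcommand*{\VV}{\mathcal V}
\newcommand*{\WW}{\mathcal W}
\newcommand*{\One}{\mathbf 1}
\newcommand*{\Two}{\mathbf 2}
\newcommand*{\bM}{\mathbb M}
\newcommand*{\bV}{\mathbb V}
\newcommand*{\Sone}{\mathbb S^1}
\newcommand*{\Onn}{\Omega^{\neg\neg}_{\UU}}
\newcommand*{\apart}{\mathrel{\#}}
\DeclareMathOperator{\fiber}{fiber}
\DeclareMathOperator{\transport}{transport}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\refl}{refl}
\DeclareMathOperator{\fst}{pr_1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ssup}{ssup}
\DeclarePairedDelimiter{\trunc}{\|}{\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
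\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Injective types, one proposition at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
  injective and flabby types \sep univalent foundations \sep open modality \sep
  propositional resizing \sep weak excluded middle
\end{keyword}

\begin{abstract}
  De Jong and Escard\'o proved that many types of mathematical structures are
  injective, that a small injective type with two distinct points yields a weak
  resizing principle, and that injective types satisfy a Rice-like theorem. We
  give simpler proofs of these results in their full generality.

  For the examples, we replace the transport of operations and the verification
  of axioms by a single closure lemma. It treats $\infty$-magmas, monoids,
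  groups, ordinals and iterative (multi)sets together, without set quotients.
  For the theorem on small types, we replace Shulman's splitting of
  quasi-idempotents by two contractions of singletons. The Rice-like theorem
  takes one case distinction.

  We also deduce that the injectivity of the circle implies weak excluded
  middle, which answers a question of de Jong and Escard\'o.
\end{abstract}

\maketitle

\section{Introduction}

In univalent mathematics~\cite{HoTT}, a type is (algebraically) injective when
maps into it come with extensions along embeddings. Escard\'o~\cite{Esc21}
developed the basic theory of this notion, and de Jong and
Escard\'o~\cite{dJE26} then determined which familiar types can be shown to be
injective constructively. Their paper does not designate one main theorem. We
therefore prove all the new results announced in its abstract. Our
simplifications concern the three on which the paper centres.

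The first is that types of mathematical structures are injective, by a criterion
for $\Sigma$-types \cite[Theorem~4.15]{dJE26}. The work in~\cite{dJE26} lies in
applying the criterion. For each kind of operation one describes transport along
equivalences and inverts a comparison map, and then one checks that the axioms
survive. We observe that the criterion only asks a constant-function map
$Z \to (P \to Z)$ to have a section, where $P$ is a proposition. The types $Z$
for which this map is an equivalence are closed under $\Pi$, $\Sigma$ and
identity types. So the criterion can be read off from the shape of a definition,
with no distinction between operations and axioms
(Theorem~\ref{thm:structures} and Examples~\ref{ex:structures}).

The second is that an injective type in a universe $\UU$ with two distinct
points makes the type $\Onn$ of $\neg\neg$-stable propositions small
\cite[Theorem~7.12]{dJE26}. The known proof exhibits $\Onn$ as a retract and
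then invokes Shulman's splitting of quasi-idempotents~\cite{Shu16}, which uses a
sequential limit and a higher coherence. This step is left as a hypothesis in
the Agda formalization of~\cite{dJE26}. We show that the ordinary type of fixed
points is already a small copy of $\Onn$, even if the injective type is not a
set (Lemma~\ref{lem:fix} and Theorem~\ref{thm:small}).

The third is the Rice-like theorem, that a nontrivial decidable property of an
injective type gives weak excluded middle \cite[Theorem~6.10]{dJE26}. Its proof
there goes through $\Omega$-paths, decompositions of $\Omega$ and extension along
small maps. None of these is needed (Theorem~\ref{thm:rice}).

Two results go beyond~\cite{dJE26}. The type of iterative sets is injective
without the assumption of set quotients, and the injectivity of the circle
implies a constructive taboo (Corollary~\ref{cor:circle}), as asked in
\cite[Section~8]{dJE26}.

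\subsection{Related work}

The reduction of injectivity to flabbiness, and the two ways of extending a
partial type, by $\Pi$ and by $\Sigma$, are due to Escard\'o~\cite{Esc21}. Both
extensions are applied to structures in~\cite{dJE26}. The types that we call
$P$-modal are the modal types of the open modality. Their closure properties are
well known from Rijke, Shulman and Spitters~\cite{RSS20}, and they are used
alongside extensions of partial types in synthetic Tait
computability~\cite{SH21}. Our contribution is to see that they discharge the
compatibility conditions of~\cite{dJE26}.

That $r \circ s$ and $s \circ r$ have the same fixed points, up to equivalence,
is folklore, and is a form of the rolling rule of fixed point calculus. Types of
fixed points were known to split idempotents on sets, as well as weakly constant
idempotents; see \cite[Section~3]{Shu16} and \cite[Lemma~4.1]{KECA17}. The
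smallness of retracts of small types was proved in~\cite{dJE21} when the section
is an embedding, and in \cite[Theorem~2.13]{dJE23} in general, by Shulman's
construction. We need only the case in which the retract is a set.

The partial element used in Lemma~\ref{lem:switch} is the one used
in~\cite{dJE26} for the booleans, the reals and apartness relations, and our
proof of the Rice-like theorem is their argument for the booleans, applied to an
arbitrary type. For universes, that theorem goes back to Simpson;
see~\cite{ES16}. The proofs of Proposition~\ref{prop:dcpo},
Theorem~\ref{thm:apart} and Lemma~\ref{lem:choice} are essentially those
of~\cite{dJE26}. They were already short, and are included for completeness.

\subsection{Outline}

\begin{description}
\item[Section~\ref{sec:prelim}] We fix the foundations and list the elementary
  facts that we use.
\item[Section~\ref{sec:flabby}] We consider flabbiness at a single proposition
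  and prove the closure lemma.
\item[Section~\ref{sec:examples}] We prove the criterion for $\Sigma$-types and
  obtain the examples.
\item[Section~\ref{sec:rice}] We prove the Rice-like theorem.
\item[Section~\ref{sec:counter}] We treat apartness relations, small types,
  inhabited types and the circle.
\end{description}

\section{Preliminaries}\label{sec:prelim}

We use the type theory of \cite[Section~2.1]{Esc21}, namely intensional
Martin-L\"of type theory with propositional truncations and univalent universes
$\UU,\VV,\WW$, which need not be cumulative. We assume no resizing axioms and no
set quotients. The circle occurs only in Section~\ref{sec:circle}. We write
$\equiv$ for definitional equality, and $\Pi\,B$ and $\Sigma\,B$ for the product
and sum of a family $B$. Function extensionality is used tacitly.

\subsection{Equivalences and embeddings}

We rely on the following facts from \cite[Chapters~2--4]{HoTT}.
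\begin{itemize}
\item Singletons can be contracted:
  $(\Sigma(y:Y),(x=y)\times B\,y)\simeq B\,x$.
\item If $I$ is contractible and $i:I$, then evaluation $\Pi\,B\to B\,i$ and
  inclusion $B\,i\to\Sigma\,B$ are equivalences. If instead each $B\,i$ is
  contractible, then $\Sigma\,B\simeq I$.
\item If $f$ is an equivalence, then so is $\ap_f:(x=y)\to(f\,x=f\,y)$. If
  moreover each $g_x:A\,x\to B(f\,x)$ is an equivalence, then so is
  $(x,a)\mapsto(f\,x,g_x\,a)$.
\end{itemize}
A map $f$ is an \emph{embedding} if its fibers are propositions, or equivalently
if $\ap_f$ is always an equivalence.

\subsection{Small types and weak excluded middle}

A type is \emph{$\UU$-small} if it is equivalent to a type in $\UU$. The type
$\Omega_\UU$ of propositions in $\UU$ is a set by propositional extensionality.
Hence so is its subtype
\[
  \Onn\coloneqq\Sigma(P:\Omega_\UU),(\neg\neg P\to P).
\]
\emph{Weak excluded middle} in $\UU$ asserts $\neg P+\neg\neg P$ for every
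proposition $P:\UU$. Both $P+\neg P$ and $\neg P+\neg\neg P$ are propositions,
being sums of two incompatible propositions.

\section{Flabbiness and injectivity}\label{sec:flabby}

\begin{definition}[Injectivity]
  A type $D$ is \emph{$\UU,\VV$-injective} if, given $X:\UU$, $Y:\VV$, an
  embedding $j:X\to Y$ and a map $f:X\to D$, we can construct $f':Y\to D$ with
  $f'\circ j\sim f$. We abbreviate $\UU,\UU$-injective to \emph{$\UU$-injective}.
\end{definition}

\begin{definition}[Flabby and modal types]
  For a proposition $P$ and a type $Z$, define
  \[
    \delta_Z:Z\to(P\to Z),\qquad \delta_Z\,z\coloneqq\lambda p.\,z.
  \]
  An \emph{extension} of $\varphi:P\to Z$ is a point $z$ with an identification
  $\delta\,z=\varphi$. The type $Z$ is
  \begin{enumerate}
  \item \emph{$P$-flabby} if every $\varphi:P\to Z$ has a specified extension,
    that is, if $\delta_Z$ has a section;
  \item \emph{$P$-modal} if $\delta_Z$ is an equivalence;
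  \item \emph{$\UU$-flabby} if it is $P$-flabby for every proposition $P:\UU$.
  \end{enumerate}
\end{definition}

Every $P$-modal type is $P$-flabby, and all these notions are invariant under
equivalence.

\begin{lemma}[{cf.\ \cite[Lemmas~19 and~20]{Esc21}}]\label{lem:flabby}
  Every $(\UU\sqcup\VV),\WW$-injective type is $\UU$-flabby. Every $\UU$-flabby
  type is $\UU$-injective.
\end{lemma}
\begin{proof}
  Given $\varphi:P\to D$ with $P:\UU$, extend $\varphi\circ\fst$ along the
  embedding $P\times\One_\VV\to\One_\WW$. For the second claim, let $f'\,y$ be an
  extension of $f\circ\fst:\fiber_j(y)\to D$. Evaluating at $(x,\refl)$ gives
  $f'(j\,x)=f\,x$.
\end{proof}

Taking $\VV$ to be the lowest universe $\UU_0$, we see in particular that
$\UU,\WW$-injective types are $\UU$-flabby.

\begin{lemma}[Closure]\label{lem:closure}
  Let $P$ be a proposition and $B$ a family over a type $X$.
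  \begin{enumerate}
  \item\label{c:pi} If each $B\,x$ is $P$-modal (or $P$-flabby), then so is
    $\Pi\,B$.
  \item\label{c:sigma} If $X$ and each $B\,x$ are $P$-modal, then so is
    $\Sigma\,B$.
  \item\label{c:id} If $X$ is $P$-modal, then so is $x=y$ for all $x,y:X$.
  \item\label{c:supp} If we have a map $X\to P$, then $\Pi\,B$ is $P$-modal,
    whatever $B$ is.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{c:pi}) After exchanging the two arguments of $P\to\Pi\,B$, the map
  $\delta_{\Pi B}$ is the product of the maps $\delta_{B\,x}$. Inverses and
  sections can be taken pointwise.

  (\ref{c:sigma}) Under
  $(P\to\Sigma\,B)\simeq\Sigma(f:P\to X),\Pi(p:P),B(f\,p)$, the map
  $\delta_{\Sigma B}$ becomes $(x,b)\mapsto(\delta_X\,x,\delta_{B\,x}\,b)$, which
  is an equivalence.

  (\ref{c:id}) By path induction, $\delta_{x=y}$ is the composite
  $(x=y)\to(\delta\,x=\delta\,y)\to(P\to x=y)$ of $\ap_\delta$ with the
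  equivalence of function extensionality.

  (\ref{c:supp}) Given $x:X$, the proposition $P$ holds and so is contractible.
  Then $\delta_{B\,x}$ is an equivalence, being inverse to evaluation. Now
  apply~(\ref{c:pi}).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{\texorpdfstring{$\Sigma$}{Sigma}-types}

\begin{theorem}\label{thm:sigma}
  Let $A$ be a family over $X$, let $P$ be a proposition, and let $f:P\to X$ and
  $g:\Pi(p:P),A(f\,p)$. If $f$ has an extension $x$ such that $A\,x$ is
  $P$-flabby, then $\lambda p.\,(f\,p,g\,p):P\to\Sigma\,A$ has an extension.
\end{theorem}
\begin{proof}
  By path induction on $\delta\,x=f$, we may assume that $f\equiv\delta\,x$. Then
  $g$ has type $P\to A\,x$, so it has an extension $a$. Applying
  $h\mapsto\lambda p.\,(x,h\,p)$ to $\delta\,a=g$ gives
  $\delta(x,a)=\lambda p.\,(x,g\,p)$.
\end{proof}

\begin{remark}
  This gives \cite[Theorem~4.15]{dJE26}. There $X$ is $\WW$-flabby, so that for
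  each proposition $P:\WW$ and $f:P\to X$ we have a chosen $x$ with paths
  $e_p:x=f\,p$. The hypothesis is a section of each map
  \[
    \rho:A\,x\to\Pi(p:P),A(f\,p),\qquad
    \rho\,a\coloneqq\lambda p.\,\transport^A e_p\,a,
  \]
  and the conclusion is that $\Sigma\,A$ is $\WW$-flabby. But $\rho$ is
  $\delta_{A\,x}$ followed by a product of transports, which is an equivalence.
  So $\rho$ has a section if and only if $A\,x$ is $P$-flabby.
\end{remark}

\subsection{Types of mathematical structures}

\begin{theorem}\label{thm:structures}
  Let $S:\UU\to\VV$, and suppose that one of the following conditions holds.
  \begin{itemize}
  \item[$(\Pi)$] The type $S\,X$ is $P$-flabby whenever $P:\UU$ is a proposition
    and $X:\UU$ is $P$-modal.
  \item[$(\Sigma)$] The type $S\,X$ is $P$-flabby whenever $P:\UU$ is a
    proposition and $X:\UU$ has a map to $P$.
  \end{itemize}
  Then $\Sigma\,S$ is $\UU$-flabby, and hence $\UU$-injective.
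\end{theorem}
\begin{proof}
  Let $A:P\to\UU$. Given $p:P$, both $\Pi\,A$ and $\Sigma\,A$ are equivalent to
  $A\,p$, so by univalence both are extensions of $A$. The first is $P$-modal by
  Lemma~\ref{lem:closure}(\ref{c:supp}), and the second projects to $P$. Apply
  Theorem~\ref{thm:sigma} to the first in case $(\Pi)$, and to the second in
  case $(\Sigma)$.
\end{proof}

Lemma~\ref{lem:closure} turns the two conditions into tests on the shape of
$S\,X$. By (\ref{c:pi})--(\ref{c:id}), condition $(\Pi)$ holds if $S\,X$ is built
from $X$ by sums, identity types and products over arbitrary index types. By
(\ref{c:sigma}) and~(\ref{c:supp}), condition $(\Sigma)$ holds if $S\,X$ is an
iterated sum in which every component begins with $\Pi(x:X)$. Binary products
count as sums here, and function types count as products.

\begin{examples}\label{ex:structures}
  The types of the following structures in $\UU$ are $\UU$-injective.
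  \begin{enumerate}
  \item Pointed types, $\infty$-magmas, pointed $\infty$-magmas, monoids, groups
    and rings.
  \item Ordinals, posets, families, graphs valued in any type $R$, metric spaces
    and categories.
  \item Iterative multisets and iterative sets.
  \item Nonempty types.
  \end{enumerate}
\end{examples}
\begin{proof}
  (1) These pass the test for $(\Pi)$. The type of group structures on $X$ is
  \begin{align*}
    \Sigma(e:X),\ &\Sigma({\cdot}:X\to X\to X),\
      \bigl(\Pi(x,y:X),\Pi(u,v:x=y),u=v\bigr)\\
    &\times\bigl(\Pi(x,y,z:X),(x\cdot y)\cdot z=x\cdot(y\cdot z)\bigr)\\
    &\times\bigl(\Pi(x:X),(e\cdot x=x)\times(x\cdot e=x)\bigr)\\
    &\times\bigl(\Pi(x:X),\Sigma(y:X),(x\cdot y=e)\times(y\cdot x=e)\bigr).
  \end{align*}
  The first four structures arise by deleting components, and rings arise by
  adding operations and equations.

  (2) These pass the test for $(\Sigma)$. An ordinal structure
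  \cite[Section~10.3]{HoTT} consists of a relation ${<}:X\to X\to\Omega_\UU$ and
  witnesses that $X$ is a set, that $<$ is transitive and extensional, and that
  every $x:X$ is accessible. Each of these five components begins with
  $\Pi(x:X)$. The same is true of a family $X\to\UU$, of a graph $X\to X\to R$,
  of an order or a metric and each of its axioms, and of the hom-sets,
  identities, composition and laws of a category with type of objects $X$.

  (3) The type $\bM$ of iterative multisets~\cite{Gyl18} is inductively generated
  by $\ssup:\Pi(X:\UU),(X\to\bM)\to\bM$. Its subtype $\bV$ of iterative sets
  consists of those $\ssup(X,\varphi)$ for which $\varphi$ is an embedding with
  iterative sets as values. Unfolding these definitions once gives
  \begin{align*}
    \bM&\simeq\Sigma(X:\UU),(X\to\bM),\\
    \bV&\simeq\Sigma(X:\UU),\Sigma(\varphi:X\to\bM),\
      \bigl(\Pi(x,y:X),\ \ap_\varphi\text{ is an equivalence at }x,y\bigr)\\
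    &\hspace{11em}\times\bigl(\Pi(x:X),\ \varphi\,x\text{ is an iterative set}\bigr).
  \end{align*}
  Both right-hand sides pass the test for $(\Sigma)$.

  (4) Here $S\,X\coloneqq\neg\neg X$, and we check $(\Pi)$. As $\neg\neg X$ is a
  proposition, we only need a map $(P\to\neg\neg X)\to\neg\neg X$ for $P$-modal
  $X$. From $P\to\neg\neg X$ and $\neg X$ we get $\neg P$, and hence a function
  $P\to X$. Its extension contradicts $\neg X$.
\end{proof}

\subsection{Carriers of pointed dcpos}

\begin{proposition}\label{prop:dcpo}
  If a poset $D$ has a least element $\bot$ and suprema of directed families
  indexed in $\UU$, then $D$ is $\UU$-injective.
\end{proposition}
\begin{proof}
  For a proposition $P:\UU$ and $\varphi:P\to D$, the family
  $[\bot,\varphi]:\One+P\to D$ is directed. Given $p:P$, its greatest member is
  $\varphi\,p$. So its supremum extends $\varphi$.
\end{proof}

\section{A Rice-like theorem}\label{sec:rice}

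We state the results of this section and the next for flabby types where
possible. By Lemma~\ref{lem:flabby}, they apply to injective types with the
universe parameters of~\cite{dJE26}.

\begin{lemma}\label{lem:switch}
  Let $D$ be a $\UU$-flabby type with points $x_0$ and $x_1$. Then we have a map
  $s:\Omega_\UU\to D$ such that
  \[
    P\to s\,P=x_1\qquad\text{and}\qquad\neg P\to s\,P=x_0.
  \]
\end{lemma}
\begin{proof}
  Let $s\,P$ extend the map $P+\neg P\to D$ that is $x_1$ on the left summand and
  $x_0$ on the right.
\end{proof}

\begin{theorem}\label{thm:rice}
  Let $D$, in any universe, be $\UU$-flabby, for instance $\UU,\WW$-injective. If
  a map $\chi:D\to\Two$ takes both values, then weak excluded middle holds in
  $\UU$.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:switch} to points with $\chi\,x_0=0$ and $\chi\,x_1=1$. If
  $\chi(s\,P)=0$, then $s\,P\neq x_1$ and so $\neg P$. If $\chi(s\,P)=1$, then
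  $s\,P\neq x_0$ and so $\neg\neg P$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Apartness spaces}

An \emph{apartness relation} is an irreflexive, symmetric, proposition-valued
relation $\apart$ such that $x\apart y$ implies $(x\apart z)\vee(z\apart y)$ for
all $z$. It may take values in any universe.

\begin{theorem}\label{thm:apart}
  If a $\UU$-flabby type has an apartness relation and points $x_0\apart x_1$,
  then weak excluded middle holds in $\UU$.
\end{theorem}
\begin{proof}
  With $s$ as in Lemma~\ref{lem:switch}, we have
  $(x_0\apart s\,P)\vee(s\,P\apart x_1)$. By irreflexivity, the first case gives
  $\neg\neg P$ and the second gives $\neg P$. The case distinction is legitimate
  because $\neg P+\neg\neg P$ is a proposition.
\end{proof}

\begin{corollary}
  If the type of booleans, of conatural numbers or of Dedekind reals, or any
  simple type, is $\UU,\WW$-injective, then weak excluded middle holds in $\UU$.
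\end{corollary}
\begin{proof}
  The reals have $0\apart 1$ for their usual apartness. The other types have maps
  to $\Two$ that take both values. For the conatural numbers, seen as decreasing
  binary sequences, take the first digit. The simple types are generated from
  $\Two$ and $\mathbb N$ by function types, and we use induction. The base cases
  are clear. For $X\to Y$, evaluate at a point of $X$ and apply the map for $Y$;
  constant functions give both values.
\end{proof}

\subsection{Small types}

\begin{lemma}\label{lem:fix}
  Let $s:A\to D$ and $r:D\to A$ satisfy $r\circ s\sim\id$. If $A$ is a set, then
  \[
    A\simeq\Sigma(d:D),s(r\,d)=d.
  \]
\end{lemma}
\begin{proof}
  Each type $r(s\,a)=a$ is a pointed proposition, and so is contractible. Hence
  \begin{align*}
    A&\simeq\Sigma(a:A),r(s\,a)=a\\
     &\simeq\Sigma(a:A),\Sigma(d:D),(s\,a=d)\times(r\,d=a)\\
     &\simeq\Sigma(d:D),s(r\,d)=d.
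  \end{align*}
  The middle type is equivalent to the one above it by contracting $d$ with
  $s\,a=d$, and to the one below it by contracting $a$ with $r\,d=a$.
\end{proof}

The lemma does not require $D$ to be a set or $s$ to be an embedding. For an
arbitrary retract $A$, the last two equivalences still hold, and show that the
type of fixed points is equivalent to $\Sigma(a:A),a=a$. So the well-known
failure of this type to split idempotents \cite[Section~3]{Shu16} comes from the
loops of $A$ alone, and not from those of $D$.

\begin{theorem}\label{thm:small}
  Let $D:\UU$ be $\UU$-flabby, for instance $(\UU\sqcup\VV),\WW$-injective. If
  $D$ has points $x_0\neq x_1$, then $\Onn$ is $\UU$-small.
\end{theorem}
\begin{proof}
  Restrict the map $s$ of Lemma~\ref{lem:switch} to $\Onn$. As in~\cite{dJE26},
  define $r:D\to\Onn$ by $r\,d\coloneqq(d\neq x_0)$, which is $\neg\neg$-stable
  because it is a negation. Let $P:\Onn$. If $P$ holds, then
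  $s\,P=x_1\neq x_0$. If $s\,P\neq x_0$, then $\neg\neg P$, and hence $P$. So
  $r(s\,P)=P$ by propositional extensionality. Since $\Onn$ is a set,
  Lemma~\ref{lem:fix} gives
  \[
    \Onn\simeq\Sigma(d:D),s(r\,d)=d,
  \]
  and the right-hand side lies in $\UU$.
\end{proof}

This proof uses function and propositional extensionality, but neither
univalence, nor truncations, nor the natural numbers.

\subsection{Inhabited types and two-element types}

A proposition $P:\UU$ is \emph{projective} if $\Pi(p:P),\trunc{Y\,p}$ implies
$\trunc{\Pi\,Y}$ for every $Y:P\to\UU$. The \emph{world's simplest axiom of
choice}~\cite{FS82} asserts $\trunc{\Pi\,Y}$ for all propositions $P$ and
families $Y$ such that $\trunc{Y\,p\simeq\Two}$ for each $p:P$.

\begin{lemma}\label{lem:choice}
  Let $Q:\UU\to\VV$ be such that $Q\,X$ implies $\trunc{X}$, and suppose that
  $\Sigma\,Q$ is $P$-flabby. If $Y:P\to\UU$ satisfies $Q(Y\,p)$ for all $p:P$,
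  then $\trunc{\Pi\,Y}$.
\end{lemma}
\begin{proof}
  Flabbiness provides an inhabited type $X$ with $X=Y\,p$ for all $p:P$. These
  identifications give a map $X\to\Pi\,Y$.
\end{proof}

\begin{theorem}\leavevmode
  \begin{enumerate}
  \item The type $\Sigma(X:\UU),\trunc{X}$ is $\UU$-injective if and only if all
    propositions in $\UU$ are projective.
  \item If $\Sigma(X:\UU_0),\trunc{X\simeq\Two}$ is $\VV,\WW$-injective for some
    $\VV$ and $\WW$, then the world's simplest axiom of choice holds in $\UU_0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Lemmas~\ref{lem:flabby} and~\ref{lem:choice} give (2) and the forward direction
  of~(1). For the converse we check $(\Pi)$ for $S\,X\coloneqq\trunc{X}$. If $P$
  is projective and $X$ is $P$-modal, then we have maps
  $(P\to\trunc{X})\to\trunc{P\to X}\to\trunc{X}$, so the proposition $\trunc{X}$
  is $P$-flabby.
\end{proof}

\subsection{The circle}\label{sec:circle}

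The circle $\Sone$ is connected, so the Rice-like theorem does not apply to it
directly. It does apply to its type of endomaps. We use the equivalence
$(\mathsf{base}=\mathsf{base})\simeq\mathbb Z$ of \cite[Section~8.1]{HoTT}, which
sends $\refl$ to $0$ and $\mathsf{loop}$ to $1$.

\begin{corollary}\label{cor:circle}
  If $\Sone$ is $\UU,\WW$-injective, then weak excluded middle holds in $\UU$.
\end{corollary}
\begin{proof}
  The type $\Sone\to\Sone$ is $\UU$-flabby by Lemmas~\ref{lem:flabby}
  and~\ref{lem:closure}(\ref{c:pi}). Having decidable equality is a proposition,
  by Hedberg's theorem. It holds for $\mathsf{base}=\mathsf{base}$, and so by
  circle induction for $y=y$ at every $y:\Sone$. We can therefore define
  $\chi:(\Sone\to\Sone)\to\Two$ by $\chi\,f\coloneqq 0$ if
  $\ap_f\mathsf{loop}=\refl$, and $\chi\,f\coloneqq 1$ otherwise. It sends the
  constant map at $\mathsf{base}$ to $0$ and the identity to $1$. Apply
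  Theorem~\ref{thm:rice}.
\end{proof}

\section{Discussion}

The two tests following Theorem~\ref{thm:structures} explain the choice between
the $\Pi$- and $\Sigma$-extensions. The first accommodates constants, provided
that the axioms are built from equations. The second accommodates arbitrary
relations and axioms, provided that each starts by quantifying over the carrier.
Inhabitedness passes neither test, and it is there that a choice principle
appears.

We have not revisited the supplementary results of~\cite{dJE26}, such as those on
lifting algebras, subtypes and models of clans. Lemma~\ref{lem:fix} does not
reprove that all retracts of small types are small; it shows that
Theorem~\ref{thm:small} does not depend on that result. The proofs given here
have not been checked in a proof assistant.

\end{document}
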